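# A short proof of the operator estimates for the Neumann sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi proved $L^2\to L^2$ and $L^2\to H^1$ estimates for the convergence of the Neumann Laplacian, in a domain cut by a perforated hyperplane, to a Laplacian with a $\delta'$-interaction. We derive both estimates from one energy identity and two elementary lemmas on the unit ball. The proof covers all dimensions $n\ge2$, uses the same hypotheses and the same corrector, and gives a somewhat better rate.

## 1. The theorem

### Setting

Let $n\ge2$ and $\Gamma=\{x_n=0\}\subset\mathbb R^n$. Let $\Omega$ be an open set containing the slab $\{|x_n|<2\ell\}$, where $0<\ell\le1$, and put $\Omega^\pm=\Omega\cap\{\pm x_n>0\}$. We write $(\cdot,\cdot)_E$ and $\|\cdot\|_E$ for the inner product and norm of $L^2(E)$.

For each $\varepsilon>0$ we are given nonempty, relatively open *holes* $D_k\subset\Gamma$, $k\in\mathbb N$, and radii $\rho_k>0$. The dependence on $\varepsilon$ is mostly suppressed. Let $B(x_k,d_k)$ be the smallest ball containing $D_k$. Put
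$$
B_k=B(x_k,\rho_k),\qquad S_k=B_k\cap\Gamma,\qquad \delta_k=\frac{d_k}{\rho_k},\qquad
\gamma_k=\begin{cases}d_k^{\,n-2}\rho_k^{1-n},&n\ge3,\\ |\ln d_k|^{-1}\rho_k^{-1},&n=2.\end{cases}
$$
We write $\langle g\rangle_k$ for the mean of $g$ over $S_k$. The capacity of the $k$-th hole is
$$
c_k=\min\{\|\nabla U\|_{B_k}^2:\ U\in H^1_0(B_k),\ U=1\text{ on }D_k\}.
$$
Relations "on $D_k$" refer to traces and hold almost everywhere on $D_k$; see the remark at the end. The minimizer $U_k$ is unique, hence even in $x_n$. We extend it by zero.

The hypotheses are those of [K1].

**(A1)** The balls $B_k$ are pairwise disjoint, $\rho_k<\ell$, $\delta_k\le1/8$, and $\gamma_k\le M$ with $M$ independent of $k$ and $\varepsilon$. Moreover, $\sup_k\rho_k\to0$ as $\varepsilon\to0$.

**(A2)** There are $\gamma\in W^{1,\infty}(\Gamma)$ and $\kappa_\varepsilon\to0$ such that, for all $g\in H^{3/2}(\Gamma)$ and $h\in H^{1/2}(\Gamma)$,
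$$
\Big|\tfrac14\sum_kc_k\langle g\rangle_k\langle\bar h\rangle_k-(\gamma g,h)_\Gamma\Big|\le\kappa_\varepsilon\|g\|_{H^{3/2}(\Gamma)}\|h\|_{H^{1/2}(\Gamma)}.
$$

Taking $g=h$ and letting $\varepsilon\to0$ shows that $\gamma\ge0$. In [K1] it is also assumed that $\Omega$ is Lipschitz, that the holes are connected and that $\gamma\in C^1$. We do not need these assumptions.

Let $V=H^1(\Omega\setminus\Gamma)$, with its usual inner product $(\cdot,\cdot)_V$, and let $[v]=v^+-v^-$ be the jump of the traces of $v$ on $\Gamma$. The perforated domain is $\Omega_\varepsilon=\Omega^+\cup\Omega^-\cup\bigcup_kD_k$, and
$$
V_\varepsilon:=H^1(\Omega_\varepsilon)=\{v\in V:\ [v]=0\text{ on every }D_k\}.
$$
For $f\in L^2(\Omega)$ define $u_\varepsilon\in V_\varepsilon$ and $u\in V$ by
$$
(u_\varepsilon,v)_V=(f,v)_\Omega\quad(v\in V_\varepsilon),\qquad
(u,v)_V+(\gamma[u],[v])_\Gamma=(f,v)_\Omega\quad(v\in V).\tag{1}
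$$
Thus $u_\varepsilon=(\mathscr A_\varepsilon+I)^{-1}f$ and $u=(\mathscr A+I)^{-1}f$, where $\mathscr A_\varepsilon$ is the Neumann Laplacian on $\Omega_\varepsilon$ and $\mathscr A$ is the Laplacian with a $\delta'$-interaction on $\Gamma$. The corrector is
$$
K=-\tfrac12\operatorname{sgn}(x_n)\sum_ka_kU_k,\qquad a_k=\langle[u]\rangle_k .
$$
Finally, put $\eta_k=\eta(\delta_k)$, where
$$
\eta(\delta)=\begin{cases}|\ln\delta|^{-1/2},&n=2,\\ \delta^{1/2},&n=3,\\ \delta|\ln\delta|,&n=4,\\ \delta,&n\ge5.\end{cases}
$$
Constants $C$ depend only on $n$, $\ell$, $M$ and $\|\gamma\|_{W^{1,\infty}}$.

**Theorem.** *Assume (A1) and (A2), and put*
$$
\omega_\varepsilon=\kappa_\varepsilon+\sup_k\rho_k^{1/2}(\gamma_k+\eta_k).
$$
*Then, for every $f\in L^2(\Omega)$,*

- **(a)** $\ \|u_\varepsilon-u\|_\Omega\le C\omega_\varepsilon\|f\|_\Omega$;
- **(b)** $\ \|u_\varepsilon-u-K\|_{H^1(\Omega\setminus\Gamma)}\le C\omega_\varepsilon\|f\|_\Omega$;
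- **(c)** $\ \|K\|_\Omega\le C\sup_k(\rho_k^{1/2}\eta_k)\,\|f\|_\Omega$;
- **(d)** $\ \big|\,\|\nabla K\|^2_{\Omega^\pm}-\tfrac12\|\gamma^{1/2}[u]\|_\Gamma^2\,\big|\le C\kappa_\varepsilon\|f\|_\Omega^2$.

### Previous results

Convergence for a fixed $f$ goes back to Marchenko and Suzikov [MS]. See also Damlamian [D], Murat [M] and Picard [P], and Baştuğ [B] for random holes.

The operator estimates are due to Khrabustovskyi [K1, Theorems 2.2 and 2.4 of the arXiv version]. He proved (a)–(d) with $\omega_\varepsilon$ replaced by
$$
\mu_\varepsilon=\max\{\kappa_\varepsilon,\ \sup_k\eta_k\},
$$
where for $n=2$ the maximum also includes $\sup_k\rho_k^{1/2}\gamma_k|\ln\rho_k|$. In [K2] he treated sieves of positive thickness, which we do not consider. There the corresponding geometric term is $\min\{\sup_k\eta_k,\sup_k\rho_k^{1/2}\}$. Both papers use Post's abstract scheme for convergence of operators (see [AP]). I know of no other proof of these estimates.

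The Theorem contains the results of [K1] just quoted. Indeed, the definitions give, in each dimension,
$$
\gamma_k\rho_k\le\eta_k^2.\tag{2}
$$
Hence $\rho_k^{1/2}\gamma_k\le M^{1/2}\eta_k$, and so
$$
\rho_k^{1/2}(\gamma_k+\eta_k)\le C\min\{\eta_k,\rho_k^{1/2}\},\qquad \omega_\varepsilon\le C\mu_\varepsilon .
$$

### What is new

The main contribution is the proof. We estimate $u_\varepsilon-u-K$ directly, and replace the ingredients of [K1] as follows.

| In [K1] | Here |
|---|---|
| The abstract scheme, an identification operator, and a second series of estimates to pass from that operator to $K$ | One energy identity, (12) |
| Cut-offs of $U_k$, pointwise bounds for $U_k$ and $\nabla U_k$, and normal derivatives of $U_k$ on the holes | Harmonic replacement of the test function (Lemma 1) |
| Embeddings $H^2\subset L^p$ with dimension-dependent exponents, and the growth in $p$ of their constants for $n=4$ | Integration along rays (Lemma 2) |

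The rate $\omega_\varepsilon$ is a by-product. Its geometric part is $o(\min\{\sup_k\eta_k,\sup_k\rho_k^{1/2}\})$ when $\sup_k\gamma_k\to0$.

Several ideas used below are classical. Energy estimates with capacitary correctors go back to Cioranescu–Murat [CM] and Kacimi–Murat [KM]. Inequality (5) expresses the positivity of the capacitary distribution (compare [DM]). Reflection across $\Gamma$ is a standard device for flat sieves. Cutting a function off to a constant near a hole, as in Lemma 2, is also done in [K1].

We use only textbook facts: basic properties of $H^1$, the Poincaré, Friedrichs and trace inequalities, and the mean value property of harmonic functions. The maps $f\mapsto u_\varepsilon,u,K$ are linear and preserve real functions. By separating real and imaginary parts, we may take all functions to be real.

## 2. Two lemmas on the unit ball

In this section $B$ is the unit ball, $S=B\cap\Gamma$, and unlabelled norms and inner products are those of $L^2(B)$. Let $D\subset S\cap B(0,\delta)$ be a hole, with $\delta\le1/8$. Let $U$ be its capacitary potential in $B$ and put $c=\|\nabla U\|^2$.

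The function equal to $1$ for $|x|\le\delta$ and to $\int_{|x|}^1s^{1-n}ds\big/\int_\delta^1s^{1-n}ds$ for $\delta<|x|<1$ is a competitor for $U$. Therefore
$$
c\le|\partial B|\Big(\int_\delta^1s^{1-n}ds\Big)^{-1}\le
\begin{cases}C\delta^{n-2},&n\ge3,\\ C|\ln\delta|^{-1},&n=2.\end{cases}\tag{3}
$$
Let $\langle w\rangle_S$ denote the mean over $S$. The Poincaré and trace inequalities give
$$
\|w-\langle w\rangle_S\|\le C\|\nabla w\|\qquad(w\in H^1(B)).\tag{4}
$$

**Lemma 1.** *If $w\in H^1(B)$ vanishes on $D$, then*
$$
\big|(\nabla U,\nabla w)+c\langle w\rangle_S\big|\le C\,c\,\|\nabla w\|.
$$

*Proof.* Suppose that $\zeta\in H^1_0(B)$ and $\zeta\ge0$ on $D$. For $t>0$ the function $\min\{U+t\zeta,1\}$ is a competitor for $U$, so $c\le\|\nabla(U+t\zeta)\|^2$. Letting $t\downarrow0$ gives $(\nabla U,\nabla\zeta)\ge0$. Now let $\zeta\in H^1_0(B)$ be bounded on $D$, and apply this fact to $(\sup_D|\zeta|)U\pm\zeta$. We obtain
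$$
|(\nabla U,\nabla\zeta)|\le c\,\sup_D|\zeta|.\tag{5}
$$

Put $a=\langle w\rangle_S$, and let $h$ be the harmonic function in $B$ with $w-h\in H^1_0(B)$. Since $\nabla h$ is orthogonal to the gradients of all functions in $H^1_0(B)$, we have $(\nabla U,\nabla h)=0$ and $\|\nabla(w-h)\|\le\|\nabla w\|$. The function $\zeta=w-h+aU$ lies in $H^1_0(B)$ and equals $a-h$ on $D$. Thus (5) gives
$$
|(\nabla U,\nabla w)+ca|\le c\,\sup_D|h-a|.
$$
By the mean value property on balls of radius $1/2$, Friedrichs' inequality and (4),
$$
\sup_D|h-a|\le C\|h-a\|\le C\big(\|h-w\|+\|w-a\|\big)\le C\|\nabla w\|.\qquad\blacksquare
$$

From now on, Hessians $\nabla^2$ are taken separately on the two sides of $\Gamma$.

**Lemma 2.** *For every $w\in H^1(B)\cap H^2(B\setminus\Gamma)$ there is $z\in H^1_0(B)$ such that*
$$
z=w-\langle w\rangle_S\ \text{ on }D,\qquad\|\nabla z\|\le C\eta(\delta)\big(\|\nabla w\|+\|\nabla^2w\|\big).
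$$

*Proof.* Subtracting a constant, we may assume $\langle w\rangle_S=0$. By (4) and homogeneity, it suffices to achieve $\|\nabla z\|\le C\eta(\delta)$ when $\|w\|$, $\|\nabla w\|$ and $\|\nabla^2w\|$ are at most $1$.

Let $b$ be the mean of $w$ over $B'=B(0,2\delta)$, and put
$$
z=bU+\varphi\,(w-b),\qquad\varphi(x)=\min\{1,(2-|x|/\delta)_+\}.
$$
Then $z\in H^1_0(B)$ and $z=w$ on $D$. By Poincaré's inequality on $B'$,
$$
\|\nabla z\|\le c^{1/2}|b|+\|\nabla w\|_{B'}+\delta^{-1}\|w-b\|_{B'}\le c^{1/2}|b|+C\|\nabla w\|_{B'}.\tag{6}
$$

Write $g_t(x)=g(tx)$ for $0<t\le1$, so that $\|g_t\|=t^{-n/2}\|g\|_{B(0,t)}$. In each half-ball, $g(tx)=g(x)-\int_t^1x\cdot\nabla g(sx)\,ds$. Hence
$$
\|g_t\|\le\|g\|+\int_t^1\|(\nabla g)_s\|\,ds .
$$
This holds for $g$ smooth on each closed half-ball, and by density for all scalar or vector $g\in H^1(B\setminus\Gamma)$. Apply it first to $\nabla w$, using $\|(\nabla^2w)_s\|\le s^{-n/2}$, and then to $w$:
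$$
\|(\nabla w)_t\|\le1+\int_t^1s^{-n/2}ds,\qquad
\|w_t\|\le2+\int_t^1\!\!\int_r^1s^{-n/2}ds\,dr\le2+\int_t^1s^{1-n/2}ds .
$$
For $t=2\delta$ we have $|b|\le C\|w_t\|$ and $\|\nabla w\|_{B'}=t^{n/2}\|(\nabla w)_t\|$. Together with (3), this gives the following bounds, up to a factor $C$:
$$
\begin{array}{c|cccc}
&n=2&n=3&n=4&n\ge5\\\hline
c^{1/2}&|\ln\delta|^{-1/2}&\delta^{1/2}&\delta&\delta^{n/2-1}\\
|b|&1&1&|\ln\delta|&\delta^{2-n/2}\\
\|\nabla w\|_{B'}&\delta|\ln\delta|&\delta&\delta&\delta
\end{array}
$$
In every column the right side of (6) is at most $C\eta(\delta)$. $\blacksquare$

## 3. Regularity of the limit

Put $O=\{0<|x_n|<\ell\}$. The next lemma is standard. For completeness we include its proof by Nirenberg's difference quotients.

**Lemma 3.** $\ \|u\|_{H^2(O)}\le C\|f\|_\Omega$.

*Proof.* Since $\gamma\ge0$, (1) gives $\|u\|_V\le\|f\|_\Omega$. Choose $\chi\in C_c^\infty(-2\ell,2\ell)$ equal to $1$ on $[-\ell,\ell]$. Then $w=\chi(x_n)u$ satisfies the second equation in (1) with $f$ replaced by $F=\chi f-2\chi'\partial_nu-\chi''u$, and $\|F\|_\Omega\le C\|f\|_\Omega$.

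Fix $j<n$, put $T_\tau g=(g(\cdot+\tau e_j)-g)/\tau$, and test this equation with $-T_{-\tau}T_\tau w$. We have
$$
T_\tau(\gamma[w])=\gamma(\cdot+\tau e_j)[T_\tau w]+(T_\tau\gamma)[w],
$$
and the first summand contributes a nonnegative term. Dropping it, we get
$$
\|T_\tau w\|_V^2\le\|F\|_\Omega\|\partial_jT_\tau w\|_\Omega+\|\nabla\gamma\|_\infty\|[w]\|_\Gamma\|[T_\tau w]\|_\Gamma\le C\|f\|_\Omega\|T_\tau w\|_V .
$$
Letting $\tau\to0$ gives $\|\partial_jw\|_V\le C\|f\|_\Omega$. The remaining derivative is $\partial_n^2u=u-f-\sum_{j<n}\partial_j^2u$ in $O$. $\blacksquare$

## 4. Proof of the Theorem

Let $\|f\|_\Omega=1$. By Lemma 3, the trace theorem and the disjointness of the $S_k$,
$$
\|[u]\|_{H^{3/2}(\Gamma)}\le C,\qquad\sum_k\rho_k^{n-1}a_k^2\le C\|[u]\|_\Gamma^2\le C.\tag{7}
$$
Rescaling (3) to $B_k$ gives
$$
c_k\le C\gamma_k\rho_k^{n-1}.\tag{8}
$$
For $n=2$ this uses $|\ln d_k|\le C|\ln\delta_k|$. To check that bound, note that
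$$
|\ln d_k|-|\ln\delta_k|=|\ln\rho_k|\le\rho_k^{-1/2}\le(M|\ln d_k|)^{1/2}\le\tfrac12(M+|\ln d_k|),
$$
and that $|\ln\delta_k|\ge1$.

For $v\in V$ and $|x_n|<\ell$ define the *fold*
$$
\tilde v(x',x_n)=v(x',|x_n|)-v(x',-|x_n|).
$$
It is even in $x_n$, so it belongs to $H^1(\{|x_n|<\ell\})$. Its norm there is at most $2\|v\|_V$, and its trace on $\Gamma$ is $[v]$.

**Step 1: the corrector.** Since $U_k$ is even, $\|\nabla K\|_{\Omega^\pm}^2=\frac18\sum_kc_ka_k^2$. Thus (d) follows from (7) and from (A2) with $g=h=[u]$. By Friedrichs' inequality, (8), (7) and (2),
$$
\|K\|_\Omega^2\le C\sum_k\rho_k^2c_ka_k^2\le C\sup_k\gamma_k\rho_k^2\le C\sup_k\rho_k\eta_k^2 .
$$
This proves (c). It also shows that $K\in V$ and $\|K\|_\Omega\le C\omega_\varepsilon$.

**Step 2: an admissible test function.** The error $e=u_\varepsilon-u-K$ has jump $a_k-[u]$ on $D_k$. We remove this jump. Lemma 2, rescaled to $B_k$ and applied to $\tilde u$, gives $z_k\in H^1_0(B_k)$ with $z_k=[u]-a_k$ on $D_k$ and
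$$
\|\nabla z_k\|_{B_k}^2\le C\rho_k\eta_k^2\big(\rho_k^{-1}\|\nabla\tilde u\|_{B_k}^2+\rho_k\|\nabla^2\tilde u\|_{B_k}^2\big).\tag{9}
$$
Since $B_k\subset S_k\times(-\rho_k,\rho_k)$, the one-dimensional embedding $H^1(0,\ell)\subset L^\infty(0,\ell)$ gives
$$
\sum_k\rho_k^{-1}\|\nabla\tilde u\|_{B_k}^2\le2\int_\Gamma\sup_{0<t<\ell}|\nabla\tilde u(x',t)|^2\,dx'\le C\|u\|^2_{H^2(O)} .
$$
By Lemma 3, the brackets in (9) therefore have sum at most $C$. Put $Z=\frac12\operatorname{sgn}(x_n)\sum_kz_k$. Then $[Z]=-[e]$ on every hole. Using Friedrichs' inequality in each $B_k$, we obtain
$$
v:=e+Z\in V_\varepsilon,\qquad\|Z\|_V\le C\sup_k\rho_k^{1/2}\eta_k\le C\omega_\varepsilon .\tag{10}
$$

**Step 3: the energy identity.** The fold $\tilde v$ vanishes on every hole. Put
$$
r_k=(\nabla U_k,\nabla\tilde v)_{B_k}+c_k\langle[v]\rangle_k .
$$
Lemma 1, rescaled to $B_k$, and (8) give
$$
|r_k|\le Cc_k\rho_k^{1-n/2}\|\nabla\tilde v\|_{B_k}\le C\gamma_k\rho_k^{n/2}\|\nabla\tilde v\|_{B_k}\le C\omega_\varepsilon\,\rho_k^{(n-1)/2}\|\nabla\tilde v\|_{B_k}.\tag{11}
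$$
Subtracting the two equations in (1) gives $(u_\varepsilon-u,v)_V=(\gamma[u],[v])_\Gamma$. Since $U_k$ is even, reflection gives
$$
(\nabla K,\nabla v)_{\Omega\setminus\Gamma}=-\tfrac12\sum_ka_k(\nabla U_k,\nabla\tilde v)_{B_k\cap\Omega^+}=-\tfrac14\sum_ka_k(\nabla U_k,\nabla\tilde v)_{B_k}.
$$
As $v=(u_\varepsilon-u)-K+Z$, we arrive at
$$
\|v\|_V^2=\Big\{(\gamma[u],[v])_\Gamma-\tfrac14\sum_kc_k\langle[u]\rangle_k\langle[v]\rangle_k\Big\}+\tfrac14\sum_ka_kr_k-(K,v)_\Omega+(Z,v)_V.\tag{12}
$$
Each of the four terms on the right is at most $C\omega_\varepsilon\|v\|_V$ in absolute value:

- the first by (A2), (7) and the trace bound $\|[v]\|_{H^{1/2}(\Gamma)}\le C\|v\|_V$;
- the second by (11), the Cauchy–Schwarz inequality, (7) and $\sum_k\|\nabla\tilde v\|_{B_k}^2\le4\|v\|_V^2$;
- the third by Step 1;
- the fourth by (10).

Hence $\|v\|_V\le C\omega_\varepsilon$, and $\|e\|_V\le\|v\|_V+\|Z\|_V\le C\omega_\varepsilon$. This is (b). Finally, (a) follows from (b) and (c). $\blacksquare$

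**Remark (the constraint in the capacity).** In [K1] the constraint $U=1$ is written on $\overline{D_k}$. For intervals, and for holes with Lipschitz boundary in $\Gamma$, this is the same as our constraint. For arbitrary open holes it must be read on $D_k$, as we have done. Indeed, for $n\ge3$ segments have zero capacity. A disc in $\Gamma$ therefore contains dense, connected, open subsets of arbitrarily small capacity, namely unions of thin neighbourhoods of countably many radii. Replace disc-shaped holes by such subsets with $c_k\le\varepsilon\rho_k^{n-1}$. No closure changes, but (A2) now holds with $\gamma=0$. By the Theorem, the closures alone cannot determine the limit operator.
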